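# A short proof that laminated surfaces give Laurent phenomenon algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson proved that the quasi-cluster algebra of a marked surface with a principal lamination is a Laurent phenomenon (LP) algebra. We prove this without computing any LP mutation on the surface. LP mutation is recognised by one valuation inequality, and that inequality follows from the ordinary Laurent phenomenon on the orientation double cover.

## 1. Introduction

Let $(S,M)$ be a connected marked surface, possibly non-orientable and possibly punctured. As in [W2], we exclude monogons with at most one puncture, the unpunctured digon and triangle, spheres with at most three punctures, projective planes with at most two punctures, the Möbius strip with one marked point, and the once-punctured Klein bottle.

A multi-lamination $\mathbf L$ gives each quasi-arc $\gamma$ a laminated lambda length $x_\gamma$ (see §3). The *frozen variables* are the $q_L$ for $L\in\mathbf L$ and the $x_s$ for boundary segments $s$. Let $R$ be the polynomial ring in these over $\mathbb Z$.

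If $\gamma$ flips to $\gamma'$ in a quasi-triangulation $T$, then $E_\gamma=x_\gamma x_{\gamma'}$ is a Laurent polynomial in $\mathbf x_T=\{x_\delta\}_{\delta\in T}$. Let $F_\gamma$ be its numerator, and put $\Sigma_T=(\mathbf x_T,\{F_\gamma\}_{\gamma\in T})$.

**Theorem.** *Let $\mathbf L$ be a principal lamination.*

* *(a) Every $\Sigma_T$ is an LP seed over $R$, and $\hat F_\gamma=E_\gamma$.*
* *(b) LP mutation of $\Sigma_T$ at $\gamma$ gives $\Sigma_{\mu_\gamma T}$, where $\mu_\gamma T$ is the flip of $T$ at $\gamma$.*
* *(c) Distinct quasi-arcs have distinct laminated lambda lengths.*

*Hence the LP algebra generated by $\Sigma_T$ is the laminated quasi-cluster algebra, with the same cluster complex and exchange graph. Its cluster variables, clusters and mutations correspond bijectively to quasi-arcs, quasi-triangulations and flips. On a once-punctured closed surface, only arcs tagged like those of $T$ occur.*

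This is the main theorem of [W2]. Setting all $q_L=1$ gives its corollary that every quasi-cluster algebra is a specialised LP algebra.

**Previous work.** Lam and Pylyavskyy [LP] defined LP algebras and showed that they include cluster algebras with principal coefficients. Dupont and Palesi [DP] defined quasi-cluster algebras, extending [FST, FT]. Wilson found their LP structure for unpunctured surfaces in [W1] and proved the theorem in [W2]. I know of no other proof. The paper [W3] builds on [W2], and the recent papers [Fe, JL] study upper bounds and factoriality of LP algebras in general.

**What is new.** The proof is new. Wilson's proof has four main parts:

1. a comparison of LP mutation with mutation of anti-symmetric quivers, taken from [W1];
2. a classification of laminations on the Möbius strip with two marked points, followed by a four-case computation of their shear coordinates under mutation;
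3. explicit LP mutations for each type of flip involving a one-sided curve;
4. a mutation rule for "shortened exchange matrices", and a separate distinctness argument for seeds with one-sided curves.

We replace parts 1–3 by Lemma 1 and one valuation argument that covers all flips (§5). We replace part 4 by an isomorphism of abelian groups (Lemma 5), which gives irreducibility and distinctness together. We also prove (c), which is left implicit in [W2].

From Wilson we keep the double cover, the Möbius identity, the form and normalisation of the exchange relations, and the triangular initial matrix. We reprove what we need, and assume no result of [W1, W2, W3]. Besides classical surface topology and hyperbolic geometry, we use only that LP mutation is well defined, together with three results on ordinary cluster algebras stated in §3.3.

## 2. Recognising an LP mutation

We recall the definitions of [LP]. An *LP seed* $(\mathbf x,\mathbf F)$ consists of independent variables $x_1,\dots,x_n$ and irreducible polynomials $F_i\in R[\mathbf x\setminus x_i]$, none divisible by any $x_k$.

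Put $w=F_j/x_j$. Let $v_j$ be the $F_j$-adic valuation of the polynomial ring $R[\mathbf x\setminus x_j][w]$, extended to its fraction field. Thus $v_j(x_j)=1$, and $v_j(x_k)=0$ for $k\ne j$. The *normalised* exchange polynomial is $\hat F_i=F_i/\prod_{j\neq i}x_j^{v_j(F_i)}$. Equivalently, it is the unique multiple of $F_i$ by a Laurent monomial in $\mathbf x\setminus x_i$ such that
$$v_j(\hat F_i)=0\qquad\text{for all }j\ne i.\tag{1}$$

Mutation at $i$ replaces $x_i$ by $x_i'=\hat F_i/x_i$. It leaves $F_j$ unchanged if $F_j$ does not involve $x_i$. Otherwise $\hat F_i$ is a polynomial in $x_j$ [LP, Lemma 2.7], and we put
$$Z=\hat F_i|_{x_j=0},\qquad P=F_j|_{x_i\leftarrow Z/x_i'}.$$
The new polynomial $F_j'$ is obtained from $P$ by removing all factors shared with $Z$ and clearing a Laurent monomial. It is irreducible [LP, Proposition 2.15].

Mutation is defined up to the units $\pm1$ of $R$. In the theorem we choose the signs that make the coefficients positive.

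**Lemma 1.** *Let $(\mathbf x,\mathbf F)$ and $(\mathbf x',\mathbf G)$ be LP seeds whose clusters differ only at $i$, with $x_ix_i'=\hat F_i=\hat G_i$. Let $v_j'$ be the valuations of the second seed. If*
$$v_j'(F_j)>0\qquad\text{for all }j\ne i,$$
*then the second seed is the mutation of the first at $i$.*

*Proof.* Taking numerators gives $G_i=F_i$. Fix $j\neq i$, and put $v=v_j'$ and $A=R[(\mathbf x'\setminus x_j)^{\pm1}]$. On $A$, the valuation $v$ is the multiplicity of the prime $G_j$.

If $F_j$ does not involve $x_i$, then $F_j\in A$, so $G_j$ divides $F_j=F_j'$.

Otherwise $x_i-Z/x_i'$ lies in $x_jA[x_j]$ and so has positive valuation. By (1), $v(x_i)=v(\hat G_i/x_i')=0$. Hence $v(Z)=0$ and $v(P-F_j)>0$, so $v(P)>0$. Thus $G_j$ divides $P$ but not $Z$ in $A$, and again $G_j$ divides $F_j'$.

Both polynomials are irreducible, so $G_j=\pm F_j'$. ∎

The idea that such a divisibility governs Laurentness goes back to the caterpillar lemma of [FZ2]. We use it in the converse direction.

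## 3. The surface

### 3.1 Quasi-triangulations

An *arc* is a tagged arc in the sense of [FST]. A *triangulation* $\Delta$ is a maximal compatible set of arcs. It arises from an ideal triangulation $\Delta^\circ$ by replacing the loop of each self-folded triangle by a notched copy of its radius, and then switching all tags at some punctures [FST, §7]. This description does not use an orientation.

A *Möbius loop* is an arc $\ell$ bounding a Möbius strip with one marked point. The strip contains one one-sided simple closed curve $\alpha$, its *core*. It also contains one arc $\beta$ tagged like $\ell$, its *inner arc*. We allow Möbius loops in triangulations.

Call an arc of $\Delta$ *inner* if it is the inner arc of a Möbius loop of $\Delta$. Any other arc $e$ is the diagonal of a quadrilateral in a suitable $\Delta^\circ$, and has a unique flip $e^\sharp$, as in [FST].

The *quasi-arcs* are the one-sided simple closed curves and the arcs other than Möbius loops. A one-sided curve is compatible with the quasi-arcs disjoint from it. In addition, the core and inner arc of a Möbius loop are compatible. A *quasi-triangulation* is a maximal compatible set of quasi-arcs.

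The next lemma belongs to the set-up of the theorem [W2, §3]. The appendix proves it for completeness.

**Lemma 2.**

1. *Replacing Möbius loops by their cores is a bijection $\Delta\mapsto T$ from triangulations to quasi-triangulations.*
2. *Each $\gamma\in T$ has a unique flip. If $\gamma$ is not inner, it is induced by the flip in $\Delta$. If $\gamma$ is the inner arc of $\ell$, the new arc is obtained by flipping first $\ell$ and then $\gamma$.*
3. *Flips of non-inner elements connect all quasi-triangulations, except on a once-punctured closed surface. There they have two components, plain and notched.*

From now on $\Delta$ and $T$ correspond, and we index their elements together.

### 3.2 Laminated lambda lengths

Following [FT] and [W2, §5], open each puncture to a geodesic boundary circle with a marked point, lift all curves, and put
$$x_\gamma=\lambda(\gamma)\prod_{L\in\mathbf L}q_L^{\,l_L(\gamma)/2}.$$
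We need the following parts of the definition.

* In the universal cover, each marked point carries one horocycle for each allowed tag, equivariantly. An arc has $\lambda=e^{t/2}$, where $t$ is the signed distance between the horocycles at its ends. A one-sided curve of length $t$ has $\lambda=2\sinh(t/2)$.
* Once the ends of $\gamma$ are twisted far enough around the openings, $l_L(\gamma)$ is the minimal intersection number with $L$, plus a correction depending only on the notched ends. The effect of a twist on $l_L(\gamma)$ also depends only on the ends.
* No closed curve of a lamination is one-sided or bounds a disc or a Möbius strip.
* The lengths of the openings are tied to the $q_L$ so that $x_\gamma$ does not depend on the lift of $\gamma$. When all $q_L=1$, the openings are cusps and $x_\gamma$ is the usual lambda length.

**Lemma 3** (cf. [DP, W2]). *A Möbius loop, its core and its inner arc satisfy $x_\ell=x_\alpha x_\beta$.*

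*Proof.* Lift the whole strip to the opened surface. Represent horocycles by vectors $\pm z\in\mathbb R^2$, so that lambda lengths are absolute values of determinants [P]. The holonomy of $\alpha$ is a matrix $g$ with $\det g=-1$ and $|\operatorname{tr}g|=\lambda(\alpha)$. The arc $\beta$ joins some $z$ to $gz$, and $\ell$ joins $z$ to $g^2z$. Since $g^2=(\operatorname{tr}g)g+1$, we get $\lambda(\ell)=\lambda(\alpha)\lambda(\beta)$.

It remains to show that $l_L(\ell)=l_L(\alpha)+l_L(\beta)$. The arcs $\ell$ and $\beta$ have the same ends. So we may twist the strip as far as necessary and compare minimal intersection numbers. Every strand of $L$ in the strip is a simple path with both ends on $\ell$. It either cuts off the marked point or goes across the strip. It then meets $(\ell,\alpha,\beta)$ in $(2,0,2)$ or $(2,1,1)$ points respectively. ∎

Let $\Lambda_T$ be the group of Laurent monomials in $\mathbf x_T$ and the frozen variables. By Lemma 3, it is also generated by the $x_e$ for $e\in\Delta$ and the frozen variables.

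### 3.3 The double cover

We use three results on ordinary cluster algebras.

* **[FT, Corollary 15.5 and Theorem 15.6].** On an oriented surface, the $x_e$ for $e\in\Delta$ and the frozen variables are coordinates taking arbitrary positive values. They form the seeds of a cluster algebra of geometric type, in which flips are mutations. The extended exchange matrix $B$ has signed adjacency numbers in the rows of arcs and boundary segments, and shear coordinates in the rows of laminations. (To keep the $x_s$ free, glue a triangle to each boundary segment and freeze the resulting arc.)
* **[FZ1, Theorem 3.1].** Every cluster variable is an integer Laurent polynomial in any cluster and the frozen variables.
* **[FZ4, Proposition 3.9].** Let $y_f$ be the Laurent monomial whose exponents form column $f$ of $B$. Mutation at $e$ inverts $y_e$, and multiplies every other $y_f$ by $y_e^{\max(B_{ef},0)}(1+y_e)^{-B_{ef}}$.

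Apply these to the orientation double cover of $S$, giving the full preimage of each $L$ the variable $q_L$. The structures on $S$ are the invariant structures upstairs, that is, those whose coordinates agree on the two lifts of each edge. On them, both lifts of any arc $e$ have laminated lambda length $x_e$. In particular, $\mathbf x_T$ and the frozen variables take arbitrary positive values and are algebraically independent.

The deck involution reverses orientation, so it negates $B$. The two lifts of $e$ therefore give mutually inverse monomials in $\Lambda_T$. Choose one lift and call its monomial $y_e$.

If $e$ is not inner, the entry of $B$ between its two lifts is zero. So its flip lifts to two commuting mutations. This gives two facts on $S$, where $\langle\cdots\rangle$ denotes the multiplicative group generated.

**(L)** If $\eta$ is an arc of a triangulation in the flip component of $\Delta$, then $x_\eta\in\mathbb Z[\Lambda_T]$.

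**(Y)** The flip of a non-inner arc $e$ inverts $y_e$, and multiplies every other $y_f$ by an element of $\langle y_e,1+y_e\rangle$.

**Lemma 4.**

1. *If $\gamma\in T$ is not inner, then $E_\gamma$ is a sum of two coprime monomials that do not involve $x_\gamma$. Their ratio is $y_\gamma^{\pm1}$.*
2. *If $\beta\in T$ is inner with core $\alpha$, then*
$$E_\alpha=p^+x_c+p^-x_d,\qquad E_\beta=r^+(E_\alpha/x_\alpha)^2+r^-x_cx_d.\tag{2}$$
*Here $p^\pm$ and $r^\pm$ are coprime pairs of monomials in the $q_L$, and $x_c,x_d$ are coprime monomials not involving $x_\alpha$, $x_\beta$ or the $q_L$. The two terms of $E_\beta$ have ratio $y_\beta^{\pm1}y_\alpha^k(1+y_\alpha)^2$ for some $k\in\mathbb Z$.*

*Proof.* Let $e\in\Delta$ correspond to a non-inner $\gamma$, and let $a,b,c,d$ be the consecutive sides of its quadrilateral. If a side is the loop of a self-folded triangle, its variable means the product of the variables of the two tagged radii. The exchange relation upstairs is
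$$x_ex_{e^\sharp}=p^+x_ax_c+p^-x_bx_d,$$
except that the common factor is dropped if two consecutive sides coincide upstairs.

If two consecutive sides coincide only downstairs, they form the inner arc of a Möbius loop, which is $e$ or $e^\sharp$. By Lemma 3, passing to the core drops the common factor in this case too.

After either cancellation the two remaining sides are distinct. Otherwise $S$ would be the thrice-punctured sphere, the twice-punctured projective plane or the once-punctured Klein bottle. So the two terms are coprime, which proves part 1.

For part 2, this argument applied to $\ell$ gives the formula for $E_\alpha$. The arc $\delta=\ell^\sharp$ has $x_\delta=E_\alpha/x_\alpha$. After this flip, $\beta$ is the diagonal of a quadrilateral with sides $\delta,c,\delta,d$, which gives $E_\beta$. By (Y), the ratio of its terms is $y_\beta^{\pm1}y_\alpha^k(1+y_\alpha)^h$. Setting all variables to $1$ shows that $h=2$. ∎

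Thus $F_\gamma=E_\gamma$ in case 1, and $F_\beta=r^+E_\alpha^2+r^-x_cx_dx_\alpha^2$ in case 2. No variable, frozen or not, divides these polynomials.

## 4. Unimodularity

Call $\mathbf L$ *unimodular at $T$* if the $y_\gamma$ for $\gamma\in T$ are part of a basis of $\Lambda_T$. Let $Y_T$ be the group they generate. Unimodularity means that $\Lambda_T/Y_T$ is free, of rank equal to the number of frozen variables. It also means that the rows of the exponent matrix of the $y_\gamma$ span $\mathbb Z^T$.

The next lemma is an analogue of the invariance of rank in [BFZ, Lemma 3.2].

**Lemma 5.** *Unimodularity is constant on each flip component.*

*Proof.* Let $T'$ be the flip of $T$ at a non-inner $e$, and put $u=1+y_e$. By Lemma 4 and (Y),
$$\langle\Lambda_T,u\rangle=\langle\Lambda_{T'},u\rangle,\qquad \langle Y_T,u\rangle=\langle Y_{T'},u\rangle.$$
No nonzero power of $u$ lies in $\Lambda_T$ or $\Lambda_{T'}$, as one sees by setting the variables to $1$. So the quotient of the first group by the second is isomorphic both to $\Lambda_T/Y_T$ and to $\Lambda_{T'}/Y_{T'}$. ∎

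We now recall principal laminations [W2, §6.3]. Say that a curve *follows* an arc if it circles one end of the arc, runs along it crossing it once, and then circles the other end. A curve ends either by spiralling into a puncture or by circling a boundary marked point until it reaches the boundary.

Fix a triangulation $T_0$ without Möbius loops. A *principal lamination* has one simple curve $L_\gamma$ for each $\gamma\in T_0$, of the following form.

* If $\gamma$ is not a one-sided loop at a puncture, $L_\gamma$ follows $\gamma$ and nothing else.
* If $\gamma$ is a one-sided loop at a puncture $p$, then $L_\gamma$ follows $\gamma$, goes part of the way around $p$, and follows an arc $\eta\in T_0$ that is not a one-sided loop.

This description is for plain tags. As usual, spirals are reversed at notched ends.

**Lemma 6.** *A principal lamination is unimodular at every $T$.*

*Proof.* A curve turns left or right in each triangle that it crosses. It contributes $\pm1$ to a shear coordinate exactly where the direction of turning changes. This happens once on each arc it follows, and never while it circles a marked point. At a notched end, the reversal of the spiral is undone by the definition of tagged shear coordinates [FT, Chapters 13 and 17].

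So the row of $L_\gamma$ is $\pm\mathbf e_\gamma$ in the first case and $\pm\mathbf e_\gamma\pm\mathbf e_\eta$ in the second, where $\eta$ belongs to the first case. These rows span $\mathbb Z^{T_0}$. Lemma 5 now gives the result on the flip component of $T_0$.

It remains to treat the second component of a once-punctured closed surface. Switching all tags of $T_0$ keeps the arc rows and amounts to reversing all spirals. For an arc $f$ upstairs, let $[f]$ be the basis vector of its image, with a minus sign if $f$ is not the chosen lift.

Consider a spiral beginning at a corner with adjacent sides $b,b'$ and opposite side $a$. By the turning rule, reversing it changes the row by $\pm\kappa$, where $\kappa=[b]+[b']-[a]$. The vectors $\kappa$ of adjacent corners differ, up to sign, by the row of the arc between them. The two ends of a simple curve spiral in the same direction. Hence, modulo the arc rows, the row of every $L_\gamma$ changes by $\pm2\kappa$ for one fixed $\kappa$.

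Every triangle has a side $\eta$ that is not one-sided. The reversed $L_\eta$ still follows $\eta$, so its old and new rows are both $\pm\mathbf e_\eta$. Thus the span of the rows of the new matrix contains $2\kappa$, and therefore all the old rows. ∎

## 5. Proof of the theorem

We use only that $\mathbf L$ is unimodular. So the theorem holds for any multi-lamination, on any flip component where it is unimodular at one seed.

**Proof of (a).** By Lemma 4, the exchange polynomials are, up to units of $\mathbb Z[\Lambda_T]$,
$$1+y_\gamma\quad(\gamma\text{ not inner}),\qquad 1+y_\beta^{\pm1}y_\alpha^k(1+y_\alpha)^2\quad(\beta\text{ inner}).$$
The $y$'s are part of a basis of $\Lambda_T$. Each displayed polynomial is linear in a basis element or its inverse, with constant term $1$, so it is irreducible. They involve different sets of basis elements, so no two are associates. Since no variable divides any $F_\gamma$, the $F_\gamma$ are irreducible and pairwise non-associate in $R[\mathbf x_T]$. Thus $\Sigma_T$ is an LP seed.

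By (1), it remains to check that $v_j(E_i)=0$ for distinct $i,j\in T$.

* If $E_i$ does not involve $x_j$, this holds because $F_j\nmid F_i$.
* If $(i,j)=(\beta,\alpha)$ as in (2), then $E_i=r^+w^2+r^-x_cx_d$ with $w=F_j/x_j$. This is not divisible by $F_j$.
* Otherwise, by Lemma 4, $E_i$ is a polynomial in $x_j$ whose constant term is a Laurent monomial. That term has valuation $0$, and the others have positive valuation. ∎

**Proof of (b).** Let $T'=\mu_iT$, and write $\Sigma_{T'}=(\mathbf x',\mathbf G)$. By (a), $x_ix_i'=\hat F_i=\hat G_i$. Fix $j\in T\setminus\{i\}$, and put $v=v_j'$ and $T''=\mu_jT'$.

The cluster of $T''$ consists of $\mathbf x'\setminus x_j$ and $\hat G_j/x_j$. These elements and the frozen variables all have valuation $0$. So $v\geq0$ on $\mathbb Z[\Lambda_{T''}]$. By (L), $v(x_\eta)\ge0$ for every arc $\eta$ of the flip component. Moreover $v(x_k)=0$ for all $k\in T\setminus\{j\}$; for $k=i$ this follows from (1).

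Let $j^*$ be the flip of $j$ in $T$. If $j^*$ is an arc, then $v(x_{j^*})\ge0$. If it is a one-sided curve, then $x_{j^*}=x_\ell/x_\beta$ with $\beta\in T\setminus\{j\}$, so again $v(x_{j^*})\geq0$. Therefore
$$v(F_j)=v(E_j)=v(x_j)+v(x_{j^*})\ge1,$$
and Lemma 1 applies. ∎

**Proof of (c).** Suppose that $x_\gamma=x_\delta$. By algebraic independence, it suffices to show that $\gamma$ and $\delta$ lie in a common quasi-triangulation. Set all $q_L=1$.

If both are closed curves, their common length can be made arbitrarily small, since $x_\gamma$ is a coordinate. By the collar lemma in the double cover, they are then equal or disjoint, and hence compatible.

Otherwise let $\delta$ be an arc. Choose $T\ni\gamma$ and set all its coordinates to $1$. Switching the tags at a puncture and conjugating its horocycle preserves lambda lengths. So we may assume that no tags are switched in passing from $\Delta^\circ$ to $\Delta$. All edges of $\Delta^\circ$ now have lambda length $1$, so the universal cover is a union of Farey triangles with their Ford horocycles.

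A plain arc lifting to the geodesic from $m/n$ to $m'/n'$ has lambda length $|mn'-m'n|$. This is $1$ only for Farey edges. A notch at $p$ multiplies the lambda length by the length of the horocycle at $p$, which is the number of corners at $p$.

Since $x_\delta=x_\gamma=1$, all these positive integers equal $1$ for $\delta$. So its underlying arc lies in $\Delta^\circ$, and it is notched only at punctures inside self-folded triangles. Hence $\delta\in\Delta$. As $\delta$ is not a Möbius loop, $\delta\in T$. ∎

By (a) and (b), the seeds obtained from $\Sigma_T$ by LP mutations are exactly the $\Sigma_{T'}$ with $T'$ in the flip component of $T$. So the LP algebra and the laminated quasi-cluster algebra have the same variables, clusters and mutations. Part (c) and Lemma 2(3) give the stated bijections. This proves the theorem.

## Appendix. Proof of Lemma 2

**(1)** Let $\alpha\in T$ be a one-sided curve. Then $T$ contains an inner arc $\beta$ with core $\alpha$. If not, join $\alpha$ by a path avoiding $T$ to a marked point where the tags of $T$ agree. A neighbourhood of $\alpha$ and this path is a Möbius strip whose inner arc could be added to $T$.

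The arc $\beta$ is unique. Two inner arcs with core $\alpha$ and different underlying curves lift to one-sided loops at different ideal points of the Möbius cover associated with $\alpha$, so they cross. Differently tagged copies of a loop are also incompatible. Likewise, two cores for the same $\beta$ are homologous mod $2$, so they intersect.

Hence the other members of $T$ avoid $\alpha\cup\beta$, and so avoid the strip. Thus $T$ comes from a compatible set of arcs. Conversely, the only arc inside the strip that is compatible with $\ell$ is $\beta$. So the replacement preserves compatibility in both directions, and maximal sets correspond. Our exclusions ensure that the boundary of such a strip is an arc, and that it bounds only one strip.

**(2)** Let $T'\supset T\setminus\{\gamma\}$ be a quasi-triangulation, with triangulation $\Delta'$. A core and its inner arc determine their loop. So if $\gamma$ is not inner, $\Delta'$ contains all of $\Delta$ except possibly the arc corresponding to $\gamma$. It is therefore $\Delta$ or its flip.

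If $\gamma$ is the inner arc of $\ell$, then $\Delta'\supset\Delta\setminus\{\ell,\gamma\}$. The remaining region is a Möbius strip with two marked points, and $\Delta'$ contains the Möbius loop at one of them. The inner arcs of these two loops are the diagonals of the quadrilateral obtained by cutting the strip along $\ell^\sharp$.

**(3)** Ideal triangulations of any marked surface are connected by flips in quadrilaterals [H, Mo]. If $|M|\ge2$, each puncture lies inside a self-folded triangle of some ideal triangulation. Switching the tags at that puncture then leaves $\Delta$ unchanged, so all taggings are reached, as in [FST, Proposition 7.10]. On a once-punctured closed surface, all arcs of $\Delta$ have the same tag and flips preserve it. ∎
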